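\documentclass[journal,compsoc,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[numberwithin=section, name=Theorem]{theorem}
\declaretheorem[sibling=theorem, name=Lemma]{lemma}
\declaretheorem[sibling=theorem, name=Corollary]{corollary}
\declaretheorem[sibling=theorem, name=Observation]{obs}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\dlc}{d_{\mathrm{LC}}}
\newcommand{\gap}[1]{\textnormal{\textsc{Biclique}}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Approximating the Linear-Cost Subtree-Transfer Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}%
The linear-cost subtree-transfer distance compares evolutionary trees with branch lengths by moving subtrees and charging each move for the distance traveled.
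DasGupta et al.\ introduced it in 1997, together with a 2-approximation algorithm.
Two of their questions have remained open: is the distance NP-hard to compute when the leaves have distinct labels, and can the ratio 2 be improved?

In this paper, we answer the first question and, under a standard complexity hypothesis, determine the best constant in the second.
First we prove that the distance is strongly NP-hard for uniquely labeled trees.
Then we show that the Small Set Expansion Hypothesis makes it NP-hard to achieve any constant ratio below 2.
Finally, we give a randomized polynomial-time algorithm with ratio $2-\Omega(1/\sqrt{\log n})$ for trees with $n$ leaves.
Its analysis also shows that the distance can be estimated in polynomial time within a constant below 2 if and only if a gap version of the balanced biclique problem can be solved in polynomial time.
\end{abstract}

\begin{IEEEkeywords}
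approximation algorithms, hardness of approximation, phylogenetics, subtree-transfer distance, branch lengths.
\end{IEEEkeywords}}

\maketitle

\IEEEraisesectionheading{\section{Introduction}\label{sec:intro}}
\IEEEPARstart{A}{n} evolutionary tree records both the order in which lineages diverged and the amount of change along each lineage~\cite{felsenstein}.
Trees inferred for the same taxa often disagree in both respects.
Some disagreements come from the choice of data or inference method.
Others are real: recombination gives neighboring parts of a genome histories that differ by the position of a subtree~\cite{hein90}.
Distances between trees are the usual way to quantify such disagreement.

The common distances capture either branch lengths or subtree movement.
The weighted Robinson-Foulds distance~\cite{rf79} and the geodesic distance~\cite{owen} use branch lengths and take polynomial time to compute, but they do not explain differences by moving subtrees.
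The subtree-transfer (or prune-and-regraft) distance~\cite{hein96} counts subtree moves, but it ignores branch lengths and treats a move across the whole tree the same as a move to the next edge.

The \emph{linear-cost subtree-transfer distance} of DasGupta et al.~\cite{dasgupta97,dasgupta99} does both, by charging each move for the length of the path that the subtree travels.
They showed that its unweighted version equals the nearest neighbor interchange (NNI) distance.
For weighted trees they gave a 2-approximation algorithm, and they proved NP-hardness provided that several leaves may carry the same label.
Hon et al.~\cite{hon} later studied the distance on trees of higher degree.

This work left two open problems about weighted trees~\cite{encyclopedia}.
The first is whether the distance is NP-hard to compute for ordinary phylogenies, in which each taxon appears once.
The second is whether the approximation ratio can be improved.
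To our knowledge, no hardness result for uniquely labeled weighted trees and no improvement of the ratio has appeared since.

The factor 2 has a simple source.
The part of the first tree that does not match the second must be moved at least once.
The known algorithm moves it twice, first into temporary storage and then to its destination.
We show that the ability to skip storage is governed by heavy sets of edges, one from each tree, that are compatible with each other.
Finding such sets is a balanced biclique problem.

Several of our tools come from other settings.
Triangular patterns in bipartite graphs were used to study the syntenic distance~\cite{synteny}.
Graph products are a standard way to amplify a gap~\cite{berman}, and Dudycz et al.~\cite{dudycz} used biclique gaps to obtain a tight factor 2 for minimum maximal matching.
Karakostas~\cite{karakostas} used separator methods to gain a term of order $1/\sqrt{\log n}$ for vertex cover.
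Combining these ideas with the bounds of DasGupta et al., we obtain the following results:

\begin{enumerate}
\item we give an exact formula for the distance on a family of trees, which proves that the distance is strongly NP-hard with distinct labels and positive weights,
\item we prove that, under the Small Set Expansion Hypothesis, ratio $2-\eps$ is NP-hard for every $\eps>0$,
\item we develop a randomized polynomial-time algorithm with ratio $2-\Omega(1/\sqrt{\log n})$, and
\item we prove that estimating the distance within a constant below 2 is equivalent to a gap version of the balanced biclique problem.
\end{enumerate}

Only the second result depends on an unproved hypothesis.
All proofs are collected in the appendix.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a set of $n\ge2$ labels.
A \emph{weighted $X$-tree} $T$ is an unrooted tree with all degrees 1 or 3, a bijection between its leaves and $X$, and a nonnegative weight on each edge.
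Its \emph{length} $\ell(T)$ is the sum of the weights.
Input weights are rational, and logarithms have base 2.

An internal node $u$ has three \emph{branches}, each of which includes its edge at $u$.
A \emph{transfer} detaches one branch $S$ from $u$ and merges the other two edges at $u$, adding their weights.
It then divides an edge of the remaining tree at a new node $q$, splitting its weight into two nonnegative parts, and attaches $S$ at $q$.
The \emph{cost} is the length of the path from the old position of $u$ to $q$.

For weighted $X$-trees of equal length, $\dlc(T_1,T_2)$ is the infimum of the total cost of a finite sequence of transfers that turns $T_1$ into $T_2$.
DasGupta et al.\ scale the length to 1, which does not affect approximation ratios.
Transfers can be reversed at the same cost, so $\dlc$ is symmetric, and it satisfies the triangle inequality.
A \emph{$\rho$-estimate} is a number between $\dlc(T_1,T_2)$ and $\rho\,\dlc(T_1,T_2)$.
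A \emph{$\rho$-approximation} is a sequence of transfers from $T_1$ to $T_2$ whose cost is a $\rho$-estimate.

A \emph{split} is a partition of $X$ into two nonempty sides.
Each edge of a tree induces a split, and we use the same name for both.
Once a reference leaf has been chosen, we write each split as its \emph{cluster}, the side without that leaf.
Two splits are \emph{compatible} if a side of one is disjoint from a side of the other, or equivalently if their clusters are nested or disjoint.
A set of splits occurs in a common tree if and only if it is pairwise compatible~\cite{semple}.
A split \emph{lies between} two others if it separates their edges in a tree that contains all three.
This does not depend on the tree.

The \emph{weighting} $w_T$ maps each split of $T$ to the weight of its edge and all other splits to 0.
We write $\supp(w)$ for the set of splits with positive weight.

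All of our bipartite graphs $G=(L,R,E)$ have $|L|=|R|$, and $N(Q)$ denotes the set of neighbors of $Q\subseteq R$.
A \emph{free pair} consists of sets $P\subseteq L$ and $Q\subseteq R$ with no edge between them, that is, a biclique of the bipartite complement.
Its \emph{size} is $\min(|P|,|Q|)$.
For rational $0<\delta<1/4$, the problem $\gap{\delta}$ takes a graph with $m$ vertices on each side and asks to distinguish two cases:
\begin{itemize}
\item (Yes) some free pair has size at least $(1/2-\delta)m$;
\item (No) every free pair has size less than $\delta m$.
\end{itemize}

We use three results from the literature.

\begin{theorem}[Fertin, Rusu and Vialette~\cite{fertin}]
\label{thm:frv}
It is NP-complete to decide whether a square $(0,1)$-matrix can be made triangular by permuting its rows and, independently, its columns.
\end{theorem}

The Small Set Expansion Hypothesis (SSEH)~\cite{raghavendra} asserts that for every $\eta>0$ there is a $\mu>0$ for which the following is NP-hard.
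Given a regular weighted graph, decide whether some set containing a $\mu$ fraction of the vertices has edge expansion at most $\eta$, or all such sets have edge expansion at least $1-\eta$.

\begin{theorem}[Manurangsi~\cite{manurangsi}]
\label{thm:manurangsi}
Assuming the SSEH, $\gap{\delta}$ is NP-hard for every rational $0<\delta<1/4$.
\end{theorem}

\begin{theorem}[Agarwal et al.~\cite{acmm}]
\label{thm:acmm}
There are constants $0<c_0\le1/3$ and $C\ge1$ and a randomized polynomial-time algorithm with the following property.
Suppose that a digraph on $N$ vertices has a vertex set $S$ with $N/3\le|S|\le2N/3$ that is left by at most $z$ arcs.
Then, with probability at least $1/2$, the algorithm returns a set $S'$ with $c_0N\le|S'|\le(1-c_0)N$ that is left by at most $Cz\sqrt{\log N}$ arcs.
\end{theorem}

\section{Shifting weight and tracking points}
\label{sec:tools}

In this section we describe two ways of looking at transfers.
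The first gives our upper bounds and the second gives our lower bounds.

Sliding a branch a short way along an edge shortens that edge and lengthens a neighboring one.
To express this without reference to a particular tree, let $w$ be a weighting and let $A$ and $B$ be distinct splits such that
\begin{enumerate}
\item $\supp(w)\cup\set{A,B}$ is pairwise compatible, and
\item no split of $\supp(w)$ lies between $A$ and $B$.
\end{enumerate}
A \emph{shift} of $x\le w(A)$ from $A$ to $B$ decreases $w(A)$ by $x$ and increases $w(B)$ by $x$.
The reverse of a shift is again a shift.

\begin{restatable}{lemma}{lemshift}
\label{lem:shift}
Trees with the same weighting are joined by transfers of cost 0.
A shift of $x$ can be carried out by transfers of total cost $x$.
Both sequences can be found in polynomial time.
\end{restatable}

For lower bounds we regard each edge as a segment whose length is its weight.
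A transfer only cuts and reglues the tree, so each point of $T_1$ can be followed through a sequence of transfers to a point of $T_2$.
We ignore the finitely many points that are nodes in some tree of the sequence.
A transfer \emph{crosses} the points on the path from $u$ to $q$.
If $c(p)$ is the number of times that $p$ is crossed, then the sequence has cost $\int c(p)\,dp$.

Suppose that a transfer does not cross $p$.
If $p$ lies in the moved branch, then the part of that branch beyond $p$ moves as a unit.
Otherwise $u$ and $q$ are on the same side of $p$.
In both cases we obtain the following fact, which also underlies the lower bound of~\cite{dasgupta99}.

\begin{obs}
\label{obs:sides}
A transfer that does not cross $p$ does not change how $p$ partitions the leaves and the other points.
\end{obs}

We measure time by the cost spent so far, so a sequence of cost $D$ runs over the interval $[0,D]$.
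Stopping a transfer partway gives a tree at every time $t$.
A point that is not crossed before $t$ still has its split from $T_1$, and a point that is not crossed after $t$ already has its split from $T_2$.
Both splits occur in the tree at time $t$, which gives:

\begin{obs}
\label{obs:time}
Suppose that an edge $e$ of $T_1$ has a set of points of positive length that are not crossed before time $t$, and an edge $f$ of $T_2$ has a set of points of positive length that are not crossed after time $t$.
Then $e$ and $f$ are compatible.
\end{obs}

\section{Hardness of the linear-cost distance}
\label{sec:hardness}

In this section we encode a bipartite graph as the pattern of incompatibilities between two trees.
We first compute the resulting distance exactly (Section~\ref{sec:formula}) and then use a graph product to create a gap of nearly 2 (Section~\ref{sec:amplify}).

\subsection{An exact formula (NP-hardness)}
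\label{sec:formula}

Let $G=(L,R,E)$ have $m\ge1$ vertices on each side.
Take $X=L\cup R\cup E\cup\set{r}$, with reference leaf $r$, and define the clusters
\begin{align*}
A_u&=\set{u}\cup\set{e\in E: u\in e} &&(u\in L),\\
B_v&=\set{v}\cup\set{e\in E: v\in e} &&(v\in R).
\end{align*}
The clusters $A_u$ are pairwise disjoint, as are the clusters $B_v$.
If $uv\in E$ then $A_u$ and $B_v$ intersect without being nested, so they are incompatible.
Otherwise they are disjoint.

Let $T_1^G$ be any $X$-tree with weight 1 on each $A_u$ and weight 0 elsewhere.
Define $T_2^G$ in the same way from the clusters $B_v$.
Finally, let
\[
\nu(G)=\min\ \max_{1\le i\le m}\bigl(|N(\set{v_1,\ldots,v_i})|-i+1\bigr),
\]
where the minimum is over all orders $v_1,\ldots,v_m$ of $R$.
Note that $0\le\nu(G)\le m$.
This number measures storage.
When we start to fill $B_{v_i}$, every $A_u$ that conflicts with one of $B_{v_1},\ldots,B_{v_i}$ must be empty, but only $i-1$ units have reached their destinations.

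\begin{restatable}{theorem}{thmformula}
\label{thm:formula}
For every $G$ as above, $\dlc(T_1^G,T_2^G)=m+\nu(G)$.
\end{restatable}

The condition $\nu(G)\le1$ says that the biadjacency matrix of $G$ can be made triangular.
A small perturbation removes the edges of weight 0, and so Theorem~\ref{thm:frv} answers the first open problem.

\begin{restatable}{theorem}{thmnphard}
\label{thm:nphard}
Computing $\dlc$ is NP-hard for uniquely labeled trees, even when all weights are positive integers bounded by a polynomial in $n$.
\end{restatable}

\subsection{Amplifying the gap (inapproximability)}
\label{sec:amplify}

A free pair of size about $m/2$ only guarantees that $\nu(G)$ is at most about $m/2$.
This would give a gap of $4/3$.
To reach 2 we need instances that use almost no storage.
Let $G^k$ be the bipartite graph on $L^k$ and $R^k$ in which two tuples are adjacent when they are adjacent in every coordinate.

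\begin{restatable}{lemma}{lemproduct}
\label{lem:product}
Let $m\ge4$, let $k\ge1$ satisfy $k\delta<1$, and put $M=m^k$.
\begin{enumerate}
\item If $G$ is a Yes instance of $\gap{\delta}$, then $\nu(G^k)\le(2k\delta+(3/4)^k)M$.
\item If $G$ is a No instance of $\gap{\delta}$, then $\nu(G^k)\ge(1-2k\delta)M$.
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{thmreduction}
\label{thm:reduction}
For every $0<\eps<1$ there is a $\delta$ such that $\gap{\delta}$ reduces in polynomial time to computing a $(2-\eps)$-estimate of $\dlc$.
\end{restatable}

Together with Theorem~\ref{thm:manurangsi}, this gives:

\begin{corollary}
\label{cor:sseh}
Assuming the SSEH, it is NP-hard to compute a $(2-\eps)$-estimate of $\dlc$ for every $0<\eps<1$.
\end{corollary}

\section{Blocks and compatible edge sets}
\label{sec:blocks}

We now turn to arbitrary trees and show that compatible edge sets are the only obstacle to beating the ratio 2.
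A \emph{compatible pair} for trees $U_1$ and $U_2$ consists of a set $E_1$ of edges of $U_1$ and a set $E_2$ of edges of $U_2$ such that each edge of $E_1$ is compatible with each edge of $E_2$.
Its \emph{value} is the smaller of the total weights of $E_1$ and $E_2$.
Every compatible pair yields a saving proportional to its value.

\begin{restatable}{lemma}{lemsaving}
\label{lem:saving}
Let $U_1$ and $U_2$ be weighted trees with the same leaf set and the same length $\ell$.
Given a compatible pair of value at least $s\ge0$, we can find in polynomial time a sequence of transfers from $U_1$ to $U_2$ of cost at most $2\ell-s/5$.
\end{restatable}

The length of the trees may be far greater than their distance, so we must first set aside the parts that already match.
We use a pointwise form of the good edge pairs of DasGupta et al.~\cite{dasgupta99}.
Fix a reference leaf $r$.
The \emph{signature} of a point is the pair $(A,x)$, where $A$ is the cluster of its edge and $x$ is the total length on the side of the point away from $r$.
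By Observation~\ref{obs:sides}, a point keeps its signature unless it is crossed.

The signatures with cluster $A$ in a tree $T$ are those with $x$ in the open interval
\[
I_T(A)=\Bigl(\ \sum_{B\subsetneq A}w_T(B),\ \sum_{B\subseteq A}w_T(B)\Bigr).
\]
If $J_A=I_{T_1}(A)\cap I_{T_2}(A)$ is nonempty, then it describes a part of the edge $A$ in both trees, which we call a \emph{shared segment}.
Deleting the shared segments cuts each tree into \emph{blocks}.

\begin{restatable}{lemma}{lemblocks}
\label{lem:blocks}
There is a bijection between the blocks of $T_1$ and those of $T_2$ under which corresponding blocks contain the same leaves, touch the same shared segments, and have the same length.
\end{restatable}

We identify corresponding blocks and write $W$ for their total length.
The blocks are the nodes of a tree whose edges are the shared segments.
A \emph{group} $\Gamma$ is a connected set of blocks together with the shared segments that join them.
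We write
\begin{itemize}
\item $b(\Gamma)$ for the total length of its blocks,
\item $g(\Gamma)$ for the total length of its shared segments,
\item $K_\Gamma$ for one of its longest blocks, and
\item $o(\Gamma)=b(\Gamma)-\ell(K_\Gamma)$ for the length of its other blocks.
\end{itemize}

Place a new leaf wherever a shared segment leaves $\Gamma$.
The group then defines two weighted trees with the same leaf set and the same length $b(\Gamma)+g(\Gamma)$.
Their leaves stand for disjoint nonempty subsets of $X$.
A transfer in these smaller trees is a transfer of the same cost in the whole tree, in which everything beyond a new leaf travels with that leaf.
We can therefore turn $T_1$ into $T_2$ by partitioning the blocks into groups and transforming each group separately.

Applying Lemma~\ref{lem:saving} with $s=0$ to each block gives the bound $2W$ of DasGupta et al.
There are two ways to improve it.
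The first is to find a valuable compatible pair inside a block.
Let $\beta(K)$ be the largest value of a compatible pair for the two trees of the block $K$.
We say that $K$ is \emph{$\theta$-loose} if
\[
\beta(K)\ge(1/2-\theta)\,\ell(K),
\]
and we write $\Lambda_\theta$ for the total length of the $\theta$-loose blocks.

The second way is to let blocks exchange weight.
Edges in different blocks are always compatible, but we must pay for the shared segments between them.

\begin{restatable}{lemma}{lemgroup}
\label{lem:group}
A group $\Gamma$ can be transformed in polynomial time at cost at most $2b(\Gamma)+2g(\Gamma)-o(\Gamma)/10$.
\end{restatable}

The best use of this lemma has cost at most $2W-\Phi$, where
\[
\Phi=\max_{\mathcal P}\sum_{\Gamma\in\mathcal P}\Bigl(\frac{o(\Gamma)}{10}-2g(\Gamma)\Bigr)
\]
and $\mathcal P$ ranges over the partitions of the blocks into groups.
The partition into single blocks shows that $\Phi\ge0$.

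We match these two upper bounds with two lower bounds.
The first implies the known bound $\dlc(T_1,T_2)\ge W$.

\begin{restatable}{lemma}{lemlower}
\label{lem:lower}
For every sequence of transfers from $T_1$ to $T_2$ of cost $D$, there is a partition $\mathcal P$ of the blocks into groups such that
\begin{enumerate}
\item $\displaystyle D\ge W+\sum_{\Gamma\in\mathcal P}g(\Gamma)$, and
\item $\displaystyle D\ge\sum_{\Gamma\in\mathcal P}\max\Bigl(\ell(K_\Gamma),\ \tfrac32\ell(K_\Gamma)-\beta(K_\Gamma)\Bigr)$.
\end{enumerate}
\end{restatable}

It follows that whenever the distance is close to $W$, one of our two improvements is substantial.

\begin{restatable}{theorem}{thmcases}
\label{thm:cases}
For every $0<\theta\le1/2$, at least one of the following holds:
\begin{enumerate}
\item $\dlc(T_1,T_2)\ge(1+\theta/200)W$,
\item $\Phi\ge\theta W/100$, or
\item $\Lambda_\theta\ge W/2$.
\end{enumerate}
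\end{restatable}

\section{An approximation algorithm with ratio below two}
\label{sec:algorithm}

In this section we make Theorem~\ref{thm:cases} algorithmic.
We choose groups by dynamic programming (Section~\ref{sec:groups}), search loose blocks with a directed separator algorithm (Section~\ref{sec:pairs}), and return the better result (Section~\ref{sec:combine}).

\subsection{Choosing the groups}
\label{sec:groups}

The objective that defines $\Phi$ is additive, apart from the length of the longest block in each group.
There are only $\mathrm{O}(n)$ possible values for this length, so we can carry it through a traversal of the tree of blocks.

\begin{restatable}{lemma}{lemdp}
\label{lem:dp}
A partition that attains $\Phi$ can be found in polynomial time.
\end{restatable}

\subsection{Finding a compatible pair}
\label{sec:pairs}

We first remove the weights.
Let $K$ be a block of positive length and let $m=\lceil2n/\theta\rceil$.
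For each of the two trees of $K$, lay its edges end to end as half-open intervals and place $m$ \emph{tokens} along them, at the multiples of $\ell(K)/m$.
The \emph{conflict graph} $G_K$ has the tokens of the two trees as its sides, and joins two tokens when their edges are incompatible.

\begin{restatable}{lemma}{lemtokens}
\label{lem:tokens}
If $K$ is $\theta$-loose, then $G_K$ has a free pair of size at least $(1/2-2\theta)m$.
Conversely, the edges that carry a free pair of size at least $2\theta m$ form a compatible pair of value at least $\theta\,\ell(K)$.
\end{restatable}

We thus need to solve the search version of $\gap{2\theta}$.
If the conflict graph has no nearly perfect matching, then K\H{o}nig's theorem supplies a large free pair.
Otherwise, we direct the edges of a matching against the other edges, and a large free pair becomes a small balanced cut.

\begin{restatable}{lemma}{lemseparator}
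\label{lem:separator}
There are a constant $c_1>0$ and a randomized polynomial-time algorithm with the following property.
Let $G$ have $m\ge2$ vertices on each side and let $0<\delta\le c_1/\sqrt{\log m}$.
If $G$ has a free pair of size at least $(1/2-\delta)m$, then with probability at least $1/2$ the algorithm finds one of size at least $\delta m$.
\end{restatable}

\subsection{Combining the two improvements}
\label{sec:combine}

Set $\theta=c_2/\lceil\sqrt{\log n}\,\rceil$ for a small rational constant $c_2>0$.
Because $\log m=\mathrm{O}(\log n+\log(1/c_2))$, we can choose $c_2\le1/2$ so that $2\theta\le c_1/\sqrt{\log m}$ for every $n\ge2$.

\vspace{1em}
\noindent\textbf{Algorithm $\textsf{transfer}(T_1,T_2)$:}
\begin{enumerate}[label=\arabic*.,ref=\arabic*,leftmargin=*]
\item (Cut) Compute the shared segments and the blocks.
\item (Group) Find a partition that attains $\Phi$. Apply Lemma~\ref{lem:group} to each group to obtain a sequence $S_1$.
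\item\label{step:search} (Search) For each block $K$ of positive length, run the algorithm of Lemma~\ref{lem:separator} on $G_K$ with $\delta=2\theta$, repeating it $\lceil2\log n\rceil+1$ times. If it finds a free pair of size at least $2\theta m$, give $K$ the corresponding compatible pair. Give all other blocks the empty pair.
\item (Transform) Apply Lemma~\ref{lem:saving} to each block and its pair to obtain a sequence $S_2$.
\item (Select) Return the cheaper of $S_1$ and $S_2$.
\end{enumerate}

\begin{restatable}{theorem}{thmalgorithm}
\label{thm:algorithm}
There is a constant $c>0$ such that $\textnormal{\textsf{transfer}}(T_1,T_2)$ runs in polynomial time, always returns a 2-approximation, and with probability at least $1-1/n$ returns a $(2-c/\sqrt{\log n})$-approximation.
\end{restatable}

Step~\ref{step:search} is the only step that needs $\theta$ to tend to 0.
Replacing it with a test for $\gap{\delta}$ gives the converse of Theorem~\ref{thm:reduction}.

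\begin{restatable}{theorem}{thmequivalence}
\label{thm:equivalence}
The following are equivalent:
\begin{enumerate}
\item for some $0<\eps<1$, a $(2-\eps)$-estimate of $\dlc$ can be computed in polynomial time;
\item for some rational $0<\delta<1/4$, $\gap{\delta}$ can be solved in polynomial time.
\end{enumerate}
\end{restatable}

\section{Conclusions}

We have addressed both of the open problems of DasGupta et al.\ on the weighted linear-cost subtree-transfer distance.
An exact formula for trees built from bipartite graphs shows that the distance is strongly NP-hard when every taxon appears once.
The approximation ratio 2 can be improved by a term of order $1/\sqrt{\log n}$.
It cannot be improved by a constant in polynomial time, unless the SSEH fails or $\mathrm{P}=\mathrm{NP}$.

We have not proved the last statement from $\mathrm{P}\ne\mathrm{NP}$ alone.
Theorem~\ref{thm:equivalence} shows that doing so is the same as proving the corresponding statement for the balanced biclique gap, so no further insight about trees is needed.
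It also remains to find the correct order of the vanishing term.
Our algorithm relies on semidefinite programming and its constants are small, so we do not expect it to be practical as it stands.
The grouping step, however, is combinatorial and never exceeds the bound $2W$, and it would be worth testing on gene trees.

\clearpage
\appendices

\section{Proofs}

\lemshift*
\begin{proof}
Two trees with the same weighting become the same tree when their internal edges of weight 0 are contracted.
They differ only in how the nodes of high degree are resolved.
Any two resolutions of a node of degree $h$ are joined by $\mathrm{O}(h^2)$ NNIs: turn both into caterpillars and sort one into the other by adjacent swaps.
Each of these NNIs takes place across an edge of weight 0.
It is a transfer that moves a branch over that edge and attaches it at distance 0 along the next edge, so it has cost 0 and preserves the weighting.

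For a shift from $A$ to $B$, take the possibly nonbinary tree whose edges are the leaf edges and $\supp(w)\cup\set{A,B}$.
No edge lies between $A$ and $B$, so they share a node.
Resolve the tree so that they still share a node $u$, and move to this resolution at cost 0.
Now transfer the third branch at $u$ a distance $x$ along $A$.
This decreases $w(A)$ by $x$, increases $w(B)$ by $x$, and changes nothing else.
\end{proof}

\thmformula*
\begin{proof}
For an order $v_1,\ldots,v_m$ of $R$, write $N_i=N(\set{v_1,\ldots,v_i})$.

We first prove the upper bound.
Take an order that attains $\nu=\nu(G)$, and order $L$ as $u_1,\ldots,u_m$ so that each $N_i$ is an initial segment.
Perform the following shifts, each of one unit.
\begin{enumerate}
\item Shift $A_{u_1},\ldots,A_{u_\nu}$ to the leaf edge of $r$.
\item For $i=1,\ldots,m-\nu$, shift $A_{u_{\nu+i}}$ to $B_{v_i}$.
\item Fill the remaining $\nu$ clusters $B_v$ from the leaf edge of~$r$.
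\end{enumerate}
Because $|N_i|\le\nu+i-1$, every $A_u$ with $u\in N_i$ is empty before the $i$th shift of the second stage begins.
During every shift, the sets $A_u$, $B_v$ and $\set{r}$ that have positive weight or take part in the shift are therefore pairwise disjoint.
Their splits are compatible and none lies between two others, so the shifts are valid.
The total cost is $\nu+(m-\nu)+\nu=m+\nu$.

For the lower bound, consider a sequence of cost $D$.
Say that $v\in R$ has \emph{started} at time $t$ if the edge $B_v$ of $T_2^G$ has a set of points of positive length that are not crossed after $t$.
This property persists once it holds, and it holds at time $D$.
Let $t_v$ be the infimum of the times at which it holds, and order $R$ so that $t_{v_1}\le\cdots\le t_{v_m}$.

Fix $i$.
If $t>t_{v_i}$ or $t=D$, then $v_1,\ldots,v_i$ have all started at time $t$.
By Observation~\ref{obs:time}, almost every point of each $A_u$ with $u\in N_i$ has been crossed before $t$.
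Thus $t\ge|N_i|$ for all such $t$, and so $t_{v_i}\ge|N_i|$.

If $t<t_{v_i}$, then almost every point that ends on one of $B_{v_i},\ldots,B_{v_m}$ is crossed after $t$.
The same holds at $t=0$, because these splits have weight 0 in $T_1^G$.
Thus $D-t_{v_i}\ge m-i+1$.
Adding the two inequalities gives $D\ge m+|N_i|-i+1$ for every $i$, and hence $D\ge m+\nu(G)$.
\end{proof}

\thmnphard*
\begin{proof}
Given an $m\times m$ $(0,1)$-matrix, let $R$ be its rows, $L$ its columns, and $E$ its nonzero entries.
Upper and lower triangular forms are exchanged by reversing both orders, so we consider the lower form.
For a fixed order of the rows, the columns can be ordered to give this form if and only if, for every $i$, the first $i$ rows have nonzero entries in at most $i$ columns.
Hence the matrix can be made triangular if and only if $\nu(G)\le1$.
By Theorem~\ref{thm:formula}, this holds if and only if the integer $\dlc(T_1^G,T_2^G)$ is at most $m+1$.

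To make the weights positive, let $\eta=1/(10nm)$ and replace the weight $w$ of each of the $2n-3$ edges of both trees by
\[
(1-\eta)w+\frac{\eta m}{2n-3}.
\]
This preserves the length $m$.
Each new tree is obtained from the old one by redistributing at most $\eta m$ units of weight, each of which needs fewer than $2n$ shifts between neighboring edges.
By the triangle inequality, the distance changes by at most $4n\eta m=2/5$, so rounding recovers its original value.
Multiplying all weights by $10nm(2n-3)$ makes them positive integers of polynomial size.
The claim now follows from Theorem~\ref{thm:frv}.
\end{proof}

\lemproduct*
\begin{proof}
Suppose first that $G$ is a Yes instance.
Choose a free pair with $|P|=|Q|=\lceil(1/2-\delta)m\rceil$.
As $m\ge4$ and $\delta<1/4$, both $Q$ and $R\setminus Q$ have at most $3m/4$ vertices.
Give the bit 1 to the vertices in $P$ and in $R\setminus Q$, and the bit 0 to all others.
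For every edge $uv$ with $u\in L$, the bit of $u$ is at most the bit of $v$.

Define the \emph{rank} of a tuple by reading its $k$ bits as a binary number.
For every edge of $G^k$, the rank of the left end is at most the rank of the right end.
Let $L_z$ and $R_z$ be the sets of left and right tuples of rank at most $z$.
The bound on $Q$ and its complement gives
\[
|R_z|-|R_{z-1}|\le(3/4)^kM.
\]

We have $|L\setminus P|-|Q|\le2\delta m$.
There is therefore a bijection from $L$ to $R$ that increases the bit of at most $2\delta m$ vertices.
Applied to every coordinate, it increases the rank of at most $2k\delta M$ tuples.
Hence
\[
|L_z|\le|R_z|+2k\delta M.
\]

Order $R^k$ by increasing rank, and suppose that the $i$th tuple has rank $z$.
The first $i$ tuples have all their neighbors in $L_z$, and $i-1\ge|R_{z-1}|$.
The $i$th term in the definition of $\nu$ is thus at most $|L_z|-|R_{z-1}|\le(2k\delta+(3/4)^k)M$.

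Now suppose that $G$ is a No instance.
We show by induction on $j$ that any sets $P\subseteq L^j$ and $Q\subseteq R^j$ of density at least $j\delta$ are joined by an edge of $G^j$.
The case $j=1$ is the assumption.
For $j>1$, call $u\in L$ \emph{rich} if $\set{x\in L^{j-1}:(u,x)\in P}$ has density at least $(j-1)\delta$.
At least $\delta m$ vertices are rich, as otherwise $P$ would have density less than $\delta+(j-1)\delta$.
The same holds on the right, so some rich $u$ and rich $v$ are adjacent.
The induction hypothesis supplies an edge in the remaining coordinates.

Finally, take any order of $R^k$ and let $i=\lceil k\delta M\rceil$.
The first $i$ tuples form a free pair with their nonneighbors, so they have fewer than $k\delta M$ nonneighbors.
As $i-1<k\delta M$, the $i$th term in the definition of $\nu$ is at least $M-2k\delta M$.
\end{proof}

\thmreduction*
\begin{proof}
Choose $k$ large and then $\delta$ small so that $k\delta<1$ and
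\[
(2-\eps)\bigl(1+2k\delta+(3/4)^k\bigr)<2-2k\delta.
\]
Instances with $m<4$ can be solved directly.
For any other instance $G$, construct the two trees of $G^k$.
This takes polynomial time because $k$ is a constant.
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:product}, a $(2-\eps)$-estimate of their distance is less than $(2-2k\delta)M$ in the Yes case and at least $(2-2k\delta)M$ in the No case.
\end{proof}

\lemsaving*
\begin{proof}
If there are only two leaves then the trees are equal, so assume that there are at least three.
Let $(E_1,E_2)$ be the compatible pair.
Scale down the weights of $U_i$ on $E_i$ to obtain a function $a_i\le w_{U_i}$ with total exactly $s$.
The splits in $E_1\cup E_2$ are pairwise compatible, so they occur in one binary tree $U$.
We regard $a_1$ and $a_2$ as masses on the edges of $U$ and distinguish two cases.

\emph{Case 1: some node of $U$ has a branch of $a_1$-mass at least $s/5$ and a different branch of $a_2$-mass at least $s/5$.}
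Let $Y_1$ and $Y_2$ be the leaf sets of these branches, and take a leaf $y$ of the third branch as the reference leaf.
Then $U_i$ has weight at least $s/5$ on clusters contained in $Y_i$.

List the edges of $U_i$ other than the leaf edge of $y$.
Put the clusters not contained in $Y_i$ first and those contained in $Y_i$ last, each in order of decreasing size.
Every cluster then comes after all listed clusters that properly contain it.
These are exactly the edges between it and the leaf edge of $y$.
We can thus shift the weights to the leaf edge of $y$ in this order.
Stop when exactly $s/5$ remains elsewhere, and call the resulting weighting $w_i'$.
This costs at most $\ell-s/5$, and the remaining $s/5$ lies on clusters contained in $Y_i$.

As $Y_1$ and $Y_2$ are disjoint, $\supp(w_1')\cup\supp(w_2')$ is pairwise compatible.
We turn $w_1'$ into $w_2'$ by emptying the clusters in $Y_1$ in order of decreasing size while filling those in $Y_2$ in order of increasing size.
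Consider a shift from $A\subseteq Y_1$ to $B\subseteq Y_2$ in this process.
A cluster between them properly contains one of them and is disjoint from the other.
Those that contain $A$ have already been emptied, and those that contain $B$ have received no weight yet.
The shift is therefore valid, and this stage costs $s/5$.

Finally, reverse the shifts that led from $U_2$ to $w_2'$.
The total cost is at most $2(\ell-s/5)+s/5=2\ell-s/5$.

\emph{Case 2: there is no such node.}
At each internal node, some branch has $a_1$-mass at least $s/3$.
The other two branches then have $a_2$-mass less than $s/5$ each, so the first has $a_2$-mass more than $3s/5$.
In turn, the other two have $a_1$-mass less than $s/5$ each.
Call the first branch \emph{heavy}.

Start at any internal node and repeatedly step into the heavy branch until the walk reaches a leaf or reverses direction.
This finds an edge $f$ that lies in the heavy branch at each of its internal ends.
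All other edges of $U$ lie in at most four branches that are not heavy.
Hence $w_{U_i}(f)\ge a_i(f)\ge s/5$ for $i=1,2$.
Case 1 always applies when $s=0$, so $s>0$ and $f$ is an edge of both trees.

In each tree, repeatedly shift to $f$ the whole weight of a nearest other edge of positive weight.
Both trees reach the weighting that places $\ell$ on $f$, each at cost at most $\ell-s/5$.
Reversing the second sequence gives total cost at most $2\ell-2s/5$.

Both cases use a linear number of shifts, so Lemma~\ref{lem:shift} gives the running time.
\end{proof}

\lemblocks*
\begin{proof}
Let $\mathcal S$ be the family of clusters that have a shared segment.
It is the same for both trees.
In either tree there is one block that contains $r$, and for each $A\in\mathcal S$ there is one block next to $J_A$ on the side away from~$r$.

Let $B_1,\ldots,B_h$ be the maximal members of $\mathcal S$ properly contained in $A$.
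The block of $A$ touches $J_A,J_{B_1},\ldots,J_{B_h}$ and contains the leaves of $A\setminus\bigcup_jB_j$.
Its length is $\inf J_A-\sum_j\sup J_{B_j}$.
For the block that contains $r$, use the maximal members of $\mathcal S$, omit $J_A$, and replace $A$ by $X$ and $\inf J_A$ by the common length of the trees.
None of these descriptions depends on which tree we use.
\end{proof}

\lemgroup*
\begin{proof}
Divide the blocks of $\Gamma$ into two classes by adding each block in turn to the class of smaller total length.
The final totals differ by at most $\ell(K_\Gamma)$, so each is at least $o(\Gamma)/2$.
For $i=1,2$, let $E_i$ contain the edges of the $i$th tree of $\Gamma$ that overlap a block of class $i$ in positive length.

We claim that $(E_1,E_2)$ is a compatible pair.
An edge that contains a shared segment has a split that occurs in both trees, so it is compatible with all of their edges.
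Any other $e\in E_1$ and $f\in E_2$ lie in different blocks, and thus on opposite sides of a shared segment of $\Gamma$.
That segment induces the same split in both trees, so the sides of $e$ and $f$ that face away from it are disjoint.

Now apply Lemma~\ref{lem:saving} with $\ell=b(\Gamma)+g(\Gamma)$ and $s=o(\Gamma)/2$.
\end{proof}

\lemlower*
\begin{proof}
Call a shared segment \emph{swept} if almost all of its points in $T_1$ are crossed at some time.
Let $\mathcal P$ be the partition obtained by joining blocks along the swept segments.

A point in a block of one tree has a signature that does not occur in the other tree.
Hence every point that starts or ends in a block is crossed.
The blocks and swept segments of $T_1$ are disjoint, which proves the first inequality.

For the second inequality, choose a point that is never crossed in each shared segment that is not swept, and call it a \emph{marker}.
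A marker keeps its signature, so it occupies the same position in the same shared segment of $T_2$.
The markers cut each tree into regions, one for each group of $\mathcal P$.
A region is determined by the side of each marker on which it lies.
By Observation~\ref{obs:sides}, every point therefore starts and ends in the region of the same group.
Let $D_\Gamma$ be the integral of $c(p)$ over the region of $\Gamma$, so that $D=\sum_\Gamma D_\Gamma$.

Fix $\Gamma$ and write $K=K_\Gamma$ and $\ell=\ell(K)$.
The points that start in $K$ and the points that end in $K$ all belong to the region of $\Gamma$, and all are crossed.
Thus $D_\Gamma\ge\ell$.

The length of the set of points that start in $K$ and are crossed before time $t$ grows continuously from 0 to $\ell$.
Fix a time $t$ at which it equals $\ell/2$.
Let $P$ be the other half of the points that start in $K$.
Let $Q$ be the set of points that end in $K$ and are not crossed after $t$, and let $q$ be its length.
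Counting crossings before and after $t$ separately gives
\[
D_\Gamma\ge\ell/2+(\ell-q).
\]

By Observation~\ref{obs:time}, the edges of $T_1$ that meet $P$ in positive length are compatible with the edges of $T_2$ that meet $Q$ in positive length.
They remain compatible as edges of the two trees of $K$, because the leaves of those trees stand for disjoint nonempty subsets of $X$.
Hence $\beta(K)\ge\min(\ell/2,q)$.
If $\beta(K)\ge\ell/2$, then $D_\Gamma\ge\ell\ge3\ell/2-\beta(K)$.
Otherwise $q\le\beta(K)$, and the displayed inequality gives $D_\Gamma\ge3\ell/2-\beta(K)$.
Summing over the groups completes the proof.
\end{proof}

\thmcases*
\begin{proof}
Suppose that the first case fails.
Then some sequence has cost $D<(1+\theta/200)W$.
Take the partition $\mathcal P$ of Lemma~\ref{lem:lower} and let $Z=\sum_{\Gamma\in\mathcal P}o(\Gamma)$.
The first inequality of that lemma gives $\sum_\Gamma g(\Gamma)<\theta W/200$.
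If $Z\ge\theta W/5$, then
\[
\Phi\ge\frac{\theta W}{50}-\frac{\theta W}{100}=\frac{\theta W}{100},
\]
which is the second case.

So assume that $Z<\theta W/5$.
The blocks $K_\Gamma$ have total length $W-Z$, and those among them that are not $\theta$-loose have total length at least $W-Z-\Lambda_\theta$.
A block $K$ that is not $\theta$-loose satisfies $3\ell(K)/2-\beta(K)>(1+\theta)\ell(K)$.
The second inequality of Lemma~\ref{lem:lower} now gives
\[
(1+\theta/200)W>W-Z+\theta(W-Z-\Lambda_\theta).
\]
Therefore
\[
\Lambda_\theta>W-Z-\frac Z\theta-\frac W{200}\ge\Bigl(1-\frac1{10}-\frac15-\frac1{200}\Bigr)W,
\]
which is at least $W/2$.
\end{proof}

\lemdp*
\begin{proof}
Root the tree of blocks.
For a block $K$ and a block length $\mu$, consider the partitions of the subtree at $K$ in which the longest block in the group of $K$ has length $\mu$.
Let $F(K,\mu)$ be the largest value of $\mu/10+\sum_\Gamma(o(\Gamma)/10-2g(\Gamma))$ over these partitions, or $-\infty$ if there are none.

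Start with the single finite entry $F(K,\ell(K))=\ell(K)/10$, and incorporate the children of $K$ one at a time.
Let $K'$ be a child joined to $K$ by the shared segment $J$.
For each pair of values $\mu$ and $\mu'$ there are two choices.
If $K'$ is in a different group from $K$, then $F(K,\mu)+F(K',\mu')-\mu'/10$ is a candidate for the new entry at $\mu$.
If it is in the same group, then $F(K,\mu)+F(K',\mu')-2\ell(J)$ is a candidate for the new entry at $\max(\mu,\mu')$.
Each new entry is its largest candidate.

At the root $K$ we have $\Phi=\max_\mu(F(K,\mu)-\mu/10)$, and tracing back the choices gives a partition.
There are at most $2n-2$ blocks, so this takes $\mathrm{O}(n^3)$ arithmetic operations.
\end{proof}

\lemtokens*
\begin{proof}
An edge of weight $w$ receives a number of tokens that differs from $mw/\ell(K)$ by at most 1.
Each tree of $K$ has at most $n$ leaves, and so fewer than $2n$ edges.
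For any set of its edges, the fraction of the tokens and the fraction of the length in that set thus differ by at most $2n/m\le\theta$.
The tokens on a compatible pair form a free pair, and the edges that carry a free pair form a compatible pair.
Both claims follow.
\end{proof}

\lemseparator*
\begin{proof}
Take $c_1=c_0/(16C)$, with the constants of Theorem~\ref{thm:acmm}.
Then $\delta\le c_0/16\le1/48$.
Compute a maximum matching $M$ of $G$.
If $|M|\le(1-\delta)m$, then K\H{o}nig's theorem gives an independent set of $2m-|M|\ge(1+\delta)m$ vertices.
It has at least $\delta m$ vertices on each side, and we are done.

Assume from now on that $|M|>(1-\delta)m$, and let $V$ be the set of matched vertices.
We build a digraph $H$ in three steps:
\begin{enumerate}
\item replace each $x\in V$ by a complete digraph $H_x$ on $m+1$ vertices;
\item for each edge $uv$ of $G$ with $u\in L\cap V$ and $v\in R\cap V$, add all arcs from $H_u$ to $H_v$;
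\item for each $uv\in M$ with $u\in L$, add one arc from $H_v$ to $H_u$.
\end{enumerate}
The digraph has $N\le2m(m+1)\le m^4$ vertices.

Call $S\subseteq V$ \emph{closed} if $S\cap L$ and $(R\cap V)\setminus S$ form a free pair.
For a closed set $S$, each edge $uv$ of $M$ lies inside $S$, lies outside $S$, or is \emph{cut}, meaning that $v\in S$ and $u\notin S$.
The number of arcs that leave $\bigcup_{x\in S}H_x$ equals the number of cut edges.
Conversely, a vertex set of $H$ that is left by fewer than $m$ arcs cannot divide any $H_x$, and so it is such a union for a closed set.

Let $(P,Q)$ be a free pair of size at least $(1/2-\delta)m$.
The set $S=(P\cup(R\setminus Q))\cap V$ is closed.
At least $(1/2-2\delta)m$ edges of $M$ meet $P$, and these lie inside $S$.
At least $(1/2-2\delta)m$ meet $Q$, and these lie outside $S$.
Hence at most $4\delta m$ edges are cut.
Both $S$ and $V\setminus S$ have at least $(1-4\delta)m\ge|V|/3$ vertices.

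We can thus apply Theorem~\ref{thm:acmm} with $z=4\delta m$.
With probability at least $1/2$, it returns a balanced set that is left by at most
\[
4\delta m\cdot C\cdot2\sqrt{\log m}\le c_0m/2<m
\]
arcs.
This gives a closed set $S'$ with at most $c_0m/2$ cut edges, such that $S'$ and $V\setminus S'$ each have at least $c_0|V|\ge c_0m$ vertices.
At least $c_0m/4$ edges of $M$ then lie inside $S'$, and at least $c_0m/4$ lie outside it.
The free pair formed by $S'\cap L$ and $(R\cap V)\setminus S'$ has size at least $c_0m/4\ge\delta m$.
\end{proof}

\thmalgorithm*
\begin{proof}
There are fewer than $2n$ blocks and $m$ is polynomial in $n$, so the running time follows from Lemmas~\ref{lem:saving}, \ref{lem:group}, \ref{lem:dp} and~\ref{lem:separator}.
Write $d=\dlc(T_1,T_2)$.
The sequence $S_1$ costs at most $2W-\Phi\le2W$, and $d\ge W$ by Lemma~\ref{lem:lower}.
The output is therefore always a 2-approximation.

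By Lemmas~\ref{lem:tokens} and~\ref{lem:separator}, Step~\ref{step:search} fails on a given $\theta$-loose block of positive length with probability at most $1/(2n^2)$.
With probability at least $1-1/n$, every $\theta$-loose block $K$ thus receives a compatible pair of value at least $\theta\,\ell(K)$.
In that event $S_2$ costs at most $2W-\theta\Lambda_\theta/5$, and the output costs at most
\[
V_\theta=\min\bigl(2W-\Phi,\ 2W-\theta\Lambda_\theta/5\bigr).
\]

We bound $V_\theta$ in each case of Theorem~\ref{thm:cases}.
In the first case, $V_\theta\le2W\le2d/(1+\theta/200)\le(2-\theta/200)d$.
In the second case, $V_\theta\le(2-\theta/100)W$.
In the third case, $V_\theta\le(2-\theta/10)W$.
As $W\le d$, we have in all cases
\begin{equation}
\label{eq:ratio}
V_\theta\le(2-\theta/200)\,d.
\end{equation}
This inequality holds for every $0<\theta\le1/2$.
Our choice satisfies $\theta\ge c_2/(2\sqrt{\log n})$, so we may take $c=c_2/400$.
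\end{proof}

\thmequivalence*
\begin{proof}
The first statement implies the second by Theorem~\ref{thm:reduction}.

For the converse, suppose that an algorithm solves $\gap{\delta}$ in polynomial time.
We impose its time bound on all inputs, so that it accepts every Yes instance, rejects every No instance, and answers arbitrarily otherwise.
Set $\theta=\delta/2$ and run it on $G_K$ for each block $K$ of positive length.
Let $\Lambda'$ be the total length of the accepted blocks, and output
\[
V'=\min\bigl(2W-\Phi,\ 2W-\theta\Lambda'/5\bigr).
\]

An accepted graph is not a No instance, so it has a free pair of size at least $2\theta m$.
By Lemma~\ref{lem:tokens}, its block satisfies $\beta(K)\ge\theta\,\ell(K)$.
Lemmas~\ref{lem:saving} and~\ref{lem:group} then show that both terms of $V'$ are upper bounds on $\dlc(T_1,T_2)$.

By Lemma~\ref{lem:tokens} again, every $\theta$-loose block of positive length gives a Yes instance and is accepted.
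Hence $\Lambda'\ge\Lambda_\theta$ and $V'\le V_\theta$.
By~\eqref{eq:ratio}, the number $V'$ is a $(2-\delta/400)$-estimate.
\end{proof}

\end{document}
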